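\documentclass[11pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Stick figures in components of the Hilbert scheme\\ with the expected number of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Zeuthen's problem asks whether a family of smooth projective curves degenerates to a stick figure, that is, a nodal union of lines. We show that the answer is positive for curves with general moduli, of every degree and genus, in every $\PP^r$ with $r\geq 3$. For negative Brill--Noether number $\rho$ we construct a regular component of the Hilbert scheme which has the expected number of moduli and contains a stick figure, whenever $\rho\geq-(3-\varepsilon)g$ and the genus $g$ is large with respect to $r$ and $\varepsilon$. The constant $3$ is optimal.
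\end{abstract}

\section{Introduction}

Let $r\geq 3$ be an integer and let $\mathcal{H}_{d,g,r}$ be the union of the components of the Hilbert scheme of $\PP^r$ whose general point is a smooth irreducible nondegenerate curve of degree $d$ and genus $g$. A \emph{stick figure} is a reduced union of lines having only nodes as singularities. Zeuthen's prize problem of 1901 asked whether every component of $\mathcal{H}_{d,g,3}$ contains a stick figure, and Severi proposed such degenerations as a tool for classifying curves in any $\PP^r$ (\cite{Sev}, Anhang G). In \cite{Ha} Hartshorne showed that the answer is negative in general. The problem is therefore to decide which families do contain a stick figure.

Positive answers are known for several classes, among them nonspecial curves (see \cite{Sev}, \cite{HH}), canonical curves (\cite{BE}) and arithmetically Cohen--Macaulay space curves (a result of Gaeta, see \cite{Ha}). General smoothing criteria were given in \cite{HH} and \cite{Se}. More recently, Larson studied which reducible curves are limits of curves with general moduli (\cite{La}), and Ballico studied the genera of stick figures (\cite{Ba}).

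We consider the problem for the families which behave as Brill--Noether theory predicts. Set
$$\rho=\rho(d,g,r)=g-(r+1)(g-d+r).$$
A component of $\mathcal{H}_{d,g,r}$ is \emph{regular} if $H^1(N_C)=0$ for its general curve $C$. It has the \emph{expected number of moduli} if its image in $\mathcal{M}_g$ has codimension $\max\{0,-\rho\}$. For $\rho\geq0$ exactly one component dominates $\mathcal{M}_g$ (see \cite{FL}, \cite{EH}), and it is called the \emph{principal component}. For $\rho<0$, components with the expected number of moduli were constructed by Sernesi (\cite{Se}), by Pareschi for $r=3$ (\cite{Pa}), and by Lopez, whose range for $r\geq 4$ is $\rho\geq-\left(2-\frac{6}{r+3}\right)g+O_r(1)$ (\cite{Lo}); see also \cite{Pf}.

Our first result settles Zeuthen's problem for curves with general moduli.

\begin{teo}\label{A}
For all $r\geq3$, $g\geq0$ and $d$ such that $\rho\geq0$, the principal component of $\mathcal{H}_{d,g,r}$ contains a stick figure, which is a smooth point of the Hilbert scheme.
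\end{teo}

Most of the paper is devoted to the following extension to negative $\rho$.

\begin{teo}\label{B}
For all $r\geq3$ and $\varepsilon>0$ there is an integer $g_0$ with the following property. If $g\geq g_0$ and $-(3-\varepsilon)g\leq\rho<0$, then $\mathcal{H}_{d,g,r}$ has a regular component with the expected number of moduli which contains a stick figure. This stick figure is a smooth point of the Hilbert scheme, and the general curve of the component is linearly normal.
\end{teo}

The constant $3$ cannot be increased, because the expected number of moduli is $3g-3+\rho$. The theorem provides one component for each pair $(d,g)$, and makes no claim about the other components.

A count of parameters would suggest a much smaller range. A connected stick figure of degree $d$ and genus $g$ has $d+g-1$ nodes, and each of them imposes $r-2$ conditions on the $d$ lines. These conditions can be independent only if $g-1\leq\frac{r}{r-2}\,d$. By contrast, for $r\geq4$ Theorem \ref{B} shows that the largest genus of a smoothable stick figure $X$ of degree $d$ with $H^1(N_X)=0$ is asymptotic to $\frac{r+1}{r-3}\,d$, which is the bound given by $\chi(N_X)\geq0$. The stick figures that we need thus have many more incidences than can be imposed freely.

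Theorem \ref{A} follows from Sernesi's method of attaching rational normal curves (\cite{Se}), once these curves are replaced by the chains of lines which occur in Kapranov's description of $\overline{\mathcal{M}}_{0,n}$ (\cite{Ka}). For Theorem \ref{B} we obtain the additional incidences by translating finitely many lines by elements of a torus. The dual graph is then a large piece of the maximal abelian cover of a finite graph, as for the periodic nets of crystallography (\cite{Su}). For a suitable graph, a specialization to lines parallel to the coordinate axes shows that the normal bundle has very little cohomology. We remove the remaining obstructions by attaching general lines, in the manner of \cite{GHS}.

We work over $\CC$. We write $\PP^r=\PP(V)$ for the space of one-dimensional subspaces of $V$, and use the same letter for a linear subspace of $\PP^r$ and for the corresponding subspace of $V$. The tangent bundle of $\PP^r$ is denoted by $T$, and the normal bundle of a curve $X$ by $N_X$. Stick figures are not assumed to be connected.

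\section{Preliminary results}

Let $X\subset\PP^r$ be a stick figure with $d$ lines and $\delta$ nodes. Its \emph{dual graph} has a vertex for each line and an edge for each node. Consider the exact sequence
\begin{equation}\label{four}
0\to T_X\to T|_X\to N_X\to\bigoplus_{p\in\operatorname{Sing}X}T^1_p\to0,
\end{equation}
where $T^1_p\cong\CC$ is the space of first order deformations of the node $p$. If $S$ is a set of nodes, let $N_X^S$ be the kernel of $N_X\to\bigoplus_{p\in S}T^1_p$. For $S\subset S'$ the map $H^1(N_X^{S'})\to H^1(N_X^S)$ is onto. By Riemann--Roch,
\begin{equation}\label{chi}
\chi(N_X)=(2r-2)d-(r-3)\delta .
\end{equation}
If $X$ is connected, its genus is $g=\delta-d+1$, and
\begin{equation}\label{chirho}
\chi(T|_X)=\rho+r^2+2r,\qquad \chi(N_X)=3g-3+\rho+r^2+2r.
\end{equation}
We call $X$ \emph{regular} if $H^1(N_X)=0$ and $H^1(N_X^{p})=0$ for every node $p$.

\begin{fact}\label{smooth}
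A connected nondegenerate regular stick figure $X$ is a smooth point of the Hilbert scheme, and lies on a regular component $W$ of $\mathcal{H}_{d,g,r}$. Moreover:
\begin{itemize}
\item[(a)] if $H^1(T|_X)=0$, then $W$ dominates $\mathcal{M}_g$;
\item[(b)] if $g\geq2$ and $h^0(T|_X)=r^2+2r$, then the image of $W$ in $\mathcal{M}_g$ has dimension $3g-3+\rho$, and the general curve of $W$ is linearly normal.
\end{itemize}
\end{fact}

\begin{proof}
This is standard (cf. \cite{Se}, \cite{HH}). The Hilbert scheme is smooth at $X$ because $H^1(N_X)=0$. Each map $H^0(N_X)\to T^1_p$ is onto, so a general deformation $C$ of $X$ is smooth. The differential of the moduli map at $C$ is the middle arrow of the exact sequence
$$H^0(T|_C)\to H^0(N_C)\to H^1(T_C)\to H^1(T|_C),$$
and (a) follows by semicontinuity. In case (b), semicontinuity gives $h^0(T|_C)\leq r^2+2r$, while the Euler sequence gives $h^0(T|_C)\geq(r+1)h^0(\OO_C(1))-1$. Hence $C$ is linearly normal and $h^0(T|_C)=r^2+2r$. By (\ref{chirho}) the differential has rank $3g-3+\rho$.
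\end{proof}

We shall enlarge stick figures step by step. Suppose that $X=Y\cup D$ is a stick figure, where $Y$ and $D$ have no common line, and let $\Delta=Y\cap D$. There is an exact sequence
\begin{equation}\label{tang}
0\to T|_D(-\Delta)\to T|_X\to T|_Y\to0 .
\end{equation}

\begin{lem}\label{glue}
Assume that $H^1(T|_D)=0$ and that the evaluation map
$$H^0(T|_D)\to\bigoplus_{p\in\Delta}T_p\PP^r/T_pY$$
is onto. If $Y$ is regular, then $X$ is regular.
\end{lem}

\begin{proof}
Let $\mathcal{E}\subset T|_D$ be the sheaf of sections whose value at each $p\in\Delta$ is tangent to $Y$. The assumptions give $H^1(\mathcal{E})=0$. Let $\Sigma$ be the set of nodes of $X$ lying on $D$, and let $S$ be a set of nodes of $Y$. Near $D$ we have $N_X^{S\cup\Sigma}=T|_X/T_X$, so restriction gives a surjection $N_X^{S\cup\Sigma}\to N_Y^S$. Its kernel consists of the classes of sections of $T|_X$ which are tangent to $Y$ along $Y$. Such a class depends only on the restriction of the section to $D$, so the kernel is a quotient of $\mathcal{E}$. Therefore $H^1(N_X^{S\cup\Sigma})\cong H^1(N_Y^S)$. Now take $S$ to be empty or a single node.
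\end{proof}

\begin{lem}\label{join}
Let $Y$ be a stick figure, $\ell$ one of its lines, and $\Lambda\subset\PP^r$ a linear subspace of positive dimension such that $\ell\cup\Lambda$ is not contained in a plane. Then the line joining a general point of $\ell$ to a general point of $\Lambda$ meets no line $M\subset Y$ with $M\neq\ell$ and $M\neq\Lambda$.
\end{lem}

\begin{proof}
Otherwise the plane $\langle x,M\rangle$ contains $\Lambda$ for general $x\in\ell$. As $\Lambda\not\subset M$, this plane is $\langle\Lambda,M\rangle$. It does not depend on $x$, and so it contains $\ell$, a contradiction.
\end{proof}

We can thus attach to $Y$ a general line meeting one given line of $Y$ (a \emph{tail}), or a general line meeting two given disjoint lines of $Y$ (a \emph{secant}), and the result is a stick figure. For a line $D$ one has $T|_D\cong\OO(2)\oplus\OO(1)^{r-1}$, so in both cases $H^1(T|_D(-\Delta))=0$. Hence both operations preserve regularity and leave $H^1(T|_Y)$ unchanged. A tail increases $h^0(T|_Y)$ by $r+1$, and a secant increases it by $1$.

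The third operation attaches a degenerate rational normal curve. Let $m\in\{r,r+1\}$ and let $\ell_0,\dots,\ell_m$ be lines, not necessarily distinct. Put
$$K=\left\{(p_0,\dots,p_m)\in\ell_0\oplus\dots\oplus\ell_m : p_0+\dots+p_m=0\text{ in }V\right\},$$
and let $K^\circ\subset K$ be the open set where $U=\langle p_0,\dots,p_m\rangle\subset V$ has dimension $m$. For a point of $K^\circ$, the vectors $q_j=p_0+\dots+p_j$, $0\leq j\leq m-1$, form a basis of $U$. Hence the lines
$$D_j=\langle q_{j-1},q_j\rangle,\qquad 1\leq j\leq m-1,$$
form a chain $D$, which we call an \emph{$m$-chain}. The points $[p_i]$ are distinct smooth points of $D$, with $[p_j]\in D_j$, $[p_0]\in D_1$ and $[p_m]\in D_{m-1}$. We say that $(\ell_0,\dots,\ell_m)$ is \emph{admissible} if the following conditions hold:
\begin{itemize}
\item[(i)] $K^\circ\neq\emptyset$, and any $m$ terms of the sequence span $V$;
\item[(ii)] $\ell_0$ is disjoint from $\ell_1$, and $\ell_{m-1}$ is disjoint from $\ell_m$;
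\item[(iii)] for each $1\leq j\leq m-1$, one of the spaces $\sum_{i<j}\ell_i$ and $\sum_{i>j}\ell_i$ is either $V$ or a hyperplane not containing $\ell_j$.
\end{itemize}

\begin{lem}\label{chain}
Let $(\ell_0,\dots,\ell_m)$ be an admissible sequence of lines of a connected stick figure $Y$, and let $D$ be the $m$-chain of a general point of $K$. Then $X=Y\cup D$ is a stick figure and $\Delta=\{[p_0],\dots,[p_m]\}$. The degree increases by $m-1$ and the genus by $m$. One has
$$h^0(T|_D(-\Delta))=0,\qquad h^1(T|_D(-\Delta))=r+1-m,$$
and $X$ is regular if $Y$ is.
\end{lem}

\begin{proof}
By (i) each projection $K\to\ell_i$ is onto, so $[p_i]$ is a smooth point of $Y$. Fix $j$, and put $\Lambda=\sum_{i<j}\ell_i$ and $\Lambda'=\sum_{i>j}\ell_i$. After reversing the sequence if necessary, we may assume that $\Lambda'$ is as in (iii). The pair $(q_{j-1},p_j)$ is a general element of
$$\{(q,p)\in\Lambda\oplus\ell_j: q+p\in\Lambda'\}.$$
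If $\Lambda'$ is a hyperplane, it contains neither $\ell_j$ nor, by (i), $\Lambda$. The condition $q+p\in\Lambda'$ then only fixes the relative scale of $q$ and $p$. So in both cases $D_j$ joins a general point of $\Lambda$ to a general point of $\ell_j$. By (ii), Lemma \ref{join} applies, and $\Lambda$ is a line only for $j=1$. It follows that $X$ is a stick figure with the stated intersection $\Delta$, degree and genus.

The Euler sequence gives $H^1(T|_D)=0$ and $H^0(T|_D)=\Hom(U,V)/\CC$. If $A\in\Hom(U,V)$ gives a section vanishing on $\Delta$, then $Ap_i=c_ip_i$ for all $i$. As $\sum p_i=0$ is the only relation among the $p_i$, the $c_i$ are equal and the section is zero. Consequently
$$h^1(T|_D(-\Delta))=r(m+1)-\bigl(m(r+1)-1\bigr)=r+1-m.$$
Finally, since the $\ell_i$ span $V$, every element of $\bigoplus V/\ell_i$ has a representative $(v_i)$ with $\sum v_i=0$. It is the image of the section defined by $Ap_i=v_i$. Hence Lemma \ref{glue} applies.
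\end{proof}

Note that an $(r+1)$-chain leaves $\rho$ unchanged, while an $r$-chain lowers it by one. We call a section of $T$ over a union of lines \emph{linear} if it is the restriction of an element of $H^0(T)=\operatorname{End}(V)/\CC$.

\begin{lem}\label{general}
A general sequence $(\ell_0,\dots,\ell_m)$ is admissible. If $m=r$ and $\sigma$ is a section of $T$ over $\ell_0\cup\dots\cup\ell_r$ which is not linear, then $\sigma$ does not extend to the general $r$-chain attached to these lines.
\end{lem}

\begin{proof}
All conditions are clear except $K^\circ\neq\emptyset$. The variety of all data $(\ell_i,p_i)_{0\leq i\leq m}$ with $0\neq p_i\in\ell_i$ and $\sum p_i=0$ has dimension
$$m(r+1)+(m+1)(r-1)=(m+1)(2r-2)+\dim K.$$
The locus where $p_1,\dots,p_m$ are dependent has codimension $r+2-m$ in it. Moreover, each condition $p_i=0$ has codimension two in $K$. So for general lines $K\setminus K^\circ$ has codimension at least $r+2-m\geq1$ in $K$.

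Let $m=r$. Represent $\sigma|_{\ell_i}$ by a linear map $\sigma_i:\ell_i\to V$. If $\sigma$ extends to the chain of $(p_i)\in K^\circ$ by means of $A\in\Hom(U,V)$, then $\sigma_ip_i-Ap_i\in\CC p_i$, and therefore $\sum\sigma_ip_i\in U$. Suppose that this holds at the general point, hence at every point, of $K^\circ$. Then
$$\sum_{i=0}^r\sigma_ip_i=\sum_{i=1}^rc_ip_i,$$
where the $c_i$ are regular functions on $K^\circ$, homogeneous of degree zero. As $K\setminus K^\circ$ has codimension at least two, the $c_i$ extend to $K$ and are constant. Put $c_0=0$. The linear map $\bigoplus\ell_i\to V$ with components $\sigma_i-c_i$ vanishes on $K$, so it descends to an endomorphism of $V$. This means that $\sigma$ is linear.
\end{proof}

The next two propositions allow us to repair a stick figure which almost satisfies the assumptions of Fact \ref{smooth}(b).

\begin{prop}\label{tails}
Let $Y$ be a stick figure with $d$ lines and $\delta$ nodes whose dual graph has no cycle of length less than $\kappa$, and let $0<\eta<1$. Then $Y$ can be made regular by attaching at most
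$$2h^1(N_Y)+\eta d+(1-\eta)^\kappa\delta$$
tails.
\end{prop}

\begin{proof}
Let $X$ be obtained by attaching disjoint tails $M_i$ at smooth points $y_i$ of $Y$. Let $S$ be a set of nodes of $X$, and put $S_0=S\cap\operatorname{Sing}Y$. Restriction to $Y$ maps $N_X^S$ onto the sheaf obtained from $N_Y^{S_0}$ by allowing, at each $y_i\notin S$, a simple pole in the direction of $M_i$. The kernel is $\bigoplus N_X|_{M_i}(-y_i)$. It has no $H^1$, because it contains $\bigoplus N_{M_i}(-y_i)$ with finite quotient. Say that a homomorphism $\varphi:N_Y^{S_0}\to\omega_Y$ \emph{kills} $M_i$ if $\varphi(y_i)$ vanishes on the direction of $M_i$. By Serre duality,
\begin{equation}\label{dual}
H^1(N_X^S)^\vee=\{\varphi\in\Hom(N_Y^{S_0},\omega_Y):\varphi\text{ kills }M_i\text{ for all }y_i\notin S\}.
\end{equation}
If $\varphi$ is not identically zero on a line of $Y$, it does not kill a general tail attached to that line.

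Put $h=h^1(N_Y)$. We first attach two groups of $h$ tails, in such a way that no nonzero element of $\Hom(N_Y,\omega_Y)$ kills all the tails of either group. Whatever further tails are attached to $Y$, (\ref{dual}) then gives $H^1(N_X)=0$ and $H^1(N_X^{y_i})=0$ for all $i$.

Let $p$ be a node of $Y$. The space $\Hom(N_Y,\omega_Y)$ has codimension at most one in $\Hom(N_Y^p,\omega_Y)$. So the elements of the latter which kill the first group of tails form a space of dimension at most one. If this space is not zero, let $\varphi_p$ be a generator, and let $Z_p$ be the union of the lines on which $\varphi_p$ is not identically zero. Then $\varphi_p$ takes values in $\omega_{Z_p}\subset\omega_Y$. Composing with the generically surjective map $T|_Y\to N_Y^p$, we obtain a nonzero map $T|_\ell\to\omega_{Z_p}|_\ell$ for every line $\ell\subset Z_p$. Hence $\omega_{Z_p}|_\ell$ has positive degree, that is, $\ell$ meets at least three other lines of $Z_p$. In particular $Z_p$ contains a cycle, and so it has at least $\kappa$ lines.

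Select each line of $Y$ independently with probability $\eta$. Then select one more line in each $Z_p$ which has been missed. The expected number of selected lines is at most $\eta d+(1-\eta)^\kappa\delta$, so some selection has at most this size. Attach a general tail to each selected line. Now no $\varphi_p$ kills all the tails, and (\ref{dual}) gives $H^1(N_X^p)=0$ for every node $p$ of $Y$.
\end{proof}

\begin{prop}\label{rigid}
Let $Y$ be a connected regular stick figure, and put
$$t=h^0(T|_Y)+(2r+4)(r+1)-(r^2+2r).$$
By attaching $2r+4$ tails and then $t$ $r$-chains, one obtains a connected regular stick figure $X$ with $h^0(T|_X)=r^2+2r$, which contains admissible sequences both for $m=r$ and for $m=r+1$.
\end{prop}

\begin{proof}
For $0\leq i\leq r+1$ attach a tail $B_i$ to $Y$, and a tail $F_i$ to $B_i$. Call the result $Y'$, so that $h^0(T|_{Y'})=r^2+2r+t$. The $F_i$ are general lines of $\PP^r$, and they provide the admissible sequences. Any $r+1$ of them satisfy the conclusions of Lemma \ref{general}. Since $\operatorname{PGL}(V)$ is transitive on lines, the same is true for a line of $Y$ together with $r$ of the $F_j$, and for $B_i$ together with $r$ of the $F_j$ with $j\neq i$.

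An element of $H^0(T)$ which vanishes on $r$ general lines is zero. Indeed, each line lies in an eigenspace of the corresponding endomorphism. As $2r>r+1$, the lines cannot be divided into two or more groups with independent spans, so the endomorphism is a scalar. It follows that $H^0(T)$ injects into $H^0(T|_{Y'})$. It also follows that a section over $Y'$ which is linear on each of the above $(r+1)$-tuples is linear.

Suppose that $X'$ has been obtained from $Y'$ by attaching $r$-chains, and that $h^0(T|_{X'})>r^2+2r$. By (\ref{tang}) and Lemma \ref{chain}, $H^0(T|_{X'})$ injects into $H^0(T|_{Y'})$. Hence some section over $X'$ is not linear on one of our $(r+1)$-tuples. Attach a general $r$-chain $D$ to this tuple. By Lemma \ref{general} the number of sections drops, and it drops by exactly one because $h^1(T|_D(-\Delta))=1$. After $t$ steps we reach $X$.
\end{proof}

\section{The main results}

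We begin by constructing large stick figures whose normal bundle has little cohomology. By a \emph{coloured graph} we mean a graph $G$, possibly with multiple edges, together with a map $c$ from its vertices to $\{1,\dots,r\}$ which takes different values on adjacent vertices. Let $G_k$ be the graph obtained by deleting the vertices of colour $k$. For a vertex $v$ of $G_k$, let $b_k(v)$ be the number of edges of $G$ joining $v$ to vertices of colour $k$ if $c(v)>k$, and let $b_k(v)=0$ if $c(v)<k$. We shall need the following property:
\begin{itemize}
\item[$(\ast)$] for every $k$, the graph $G_k$ has an orientation without directed cycles in which at most $2+b_k(v)$ edges enter each vertex $v$.
\end{itemize}
Property $(\ast)$ passes to covering graphs, by pulling back colours and orientations.

\begin{lem}\label{graph}
Let $\mu\geq2$ and $\kappa\geq3$ be integers. There is a finite connected coloured graph $G$ with property $(\ast)$, with all valences at least $4$ and no cycle of length less than $\kappa$, whose numbers $d_G$ of vertices and $\delta_G$ of edges satisfy
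\begin{equation}\label{ratio}
(2r-2)d_G-(r-3)\delta_G=\frac{3}{\mu}\,\delta_G .
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda(i)=\lceil i/2\rceil$. Let $\Gamma$ be the graph with vertices $1,\dots,r$, each coloured by itself, in which every $i<r$ is joined by one edge to $\min\{2\lambda(i)+1,r\}$ and by another edge to $\min\{2\lambda(i)+2,r\}$. We call these the two \emph{upper} edges of $i$. Thus $\Gamma$ has $2r-2$ edges. A vertex $v$ with $3\leq v<r$ also has two \emph{lower} edges, one to each vertex $i$ with $\lambda(i)=\lambda(v)-1$. The vertices $1$ and $2$ have none.

Fix $k$. In $\Gamma_k$, orient the upper edges of $i$ away from $i$ if $\lambda(i)\leq\lambda(k)$, and towards $i$ otherwise. There is no directed cycle, as one sees by looking at the smallest vertex of a cycle. Let $v<r$ be different from $k$.
\begin{itemize}
\item If $\lambda(v)\leq\lambda(k)$, only lower edges enter $v$. In particular no edge enters $1$ or $2$.
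\item If $\lambda(v)=\lambda(k)+1$, one lower edge of $v$ has been deleted, the other three edges enter $v$, and $b_k(v)=1$.
\item If $\lambda(v)\geq\lambda(k)+2$, only the two upper edges enter $v$.
\end{itemize}
Now let $k<r$. We claim that exactly $b_k(r)$ edges enter $r$. If $r$ is odd, it is joined by double edges to $r-2$ and $r-1$. Both numbers are then $2$ for $k\in\{r-2,r-1\}$, and $0$ otherwise. If $r$ is even, it is joined by single edges to $r-3$ and $r-2$, and by a double edge to $r-1$. Both numbers are then $2$ for $k=r-1$, $1$ for $k\in\{r-3,r-2\}$, and $0$ otherwise.

So $\Gamma$ satisfies $(\ast)$, and at the vertices $1$, $2$, $r$ it does so without using the summand $2$. Take $\mu$ copies of $\Gamma$, and identify all the copies of the vertex $1$, all those of $2$, and all those of $r$. The resulting connected graph still satisfies $(\ast)$, and its valences are at least $4$. It has $\mu(r-3)+3$ vertices and $\mu(2r-2)$ edges, so it satisfies (\ref{ratio}). Since free groups are residually finite, it has a finite connected cover $G$ with no cycle of length less than $\kappa$. This cover has all the required properties.
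\end{proof}

Let $G$ be as in Lemma \ref{graph}. Since $\kappa\geq3$, it has no multiple edges. Fix a vertex $v_0$ and an arbitrary orientation of the edges. The \emph{maximal abelian cover} $\widehat G$ has as vertices the pairs $(v,n)$, where $v$ is a vertex of $G$ and $n=\sum n_ee$ is an integral $1$-chain with $\partial n=v-v_0$. For each edge $e$ from $u$ to $v$, the vertex $(u,n)$ is joined to $(v,n+e)$. The graph $\widehat G$ is connected and infinite, and $H_1(G,\ZZ)$ acts freely on it with quotient $G$. A vertex of an induced subgraph $\Omega\subset\widehat G$ is a \emph{boundary vertex} if it has a neighbour outside $\Omega$.

\begin{lem}\label{periodic}
Let $\Omega\subset\widehat G$ be a finite induced subgraph, and let $a$ be the number of edges of $\Omega$ incident to a boundary vertex. Then there is a stick figure $Y\subset\PP^r$ with dual graph $\Omega$ such that $h^1(N_Y)\leq(r-2)a$.
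\end{lem}

\begin{proof}
Let $x_1,\dots,x_r$ be coordinates on $\mathbb{A}^r\subset\PP^r$. The torus $\TT=(\CC^*)^r\subset\mathbb{A}^r$ acts linearly on $\PP^r$. Let $B$ be the irreducible variety parameterizing the following data: for each vertex $v$ of $G$, a line $\ell_v$ and distinct points $y_{v,e}\in\ell_v\cap\TT$ indexed by the edges $e$ at $v$. For an edge $e$ from $u$ to $v$ put $\gamma_e=y_{u,e}\,y_{v,e}^{-1}\in\TT$, and for a chain $n$ put $\gamma^n=\prod\gamma_e^{n_e}$. To the vertex $(v,n)$ we associate the line $\gamma^n\ell_v$. The lines of two adjacent vertices $(u,n)$ and $(v,n+e)$ have in common the point
$$\gamma^ny_{u,e}=\gamma^{n+e}y_{v,e}.$$
Gluing the lines of the vertices of $\Omega$ at these points, we obtain a family over $B$ of nodal curves $Y$ with dual graph $\Omega$, together with maps $f:Y\to\PP^r$.

Let $B^\circ\subset B$ be the open set where adjacent vertices have distinct lines. Over $B^\circ$ the map $f$ is locally an embedding. Its normal sheaf $N_f$ is then locally free and commutes with base change, so $h^1(N_f)$ is upper semicontinuous. It suffices to show that $h^1(N_f)\leq(r-2)a$ at one point of $B^\circ$, and that $f$ is an embedding at the general point.

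\medskip
\noindent\emph{Step 1: a special point of $B^\circ$.} Take each $\ell_v$ parallel to the $x_{c(v)}$-axis. Translation by $\TT$ preserves this condition, and adjacent vertices have different colours, so we get a point of $B^\circ$. In this step $u$ and $v$ denote vertices of $\Omega$, and $Y_u$, $Y_v$ the corresponding components.

Let $e$ be an edge joining vertices $u$ and $v$ of colours $i$ and $j$, and let $z=z(e)\in\mathbb{A}^r$ be the image of the node. The germ of $Y$ at this node has equations
$$(x_i-z_i)(x_j-z_j)=0,\qquad x_k-z_k=0\quad(k\neq i,j).$$
A local section of $N_f$ assigns regular functions $\psi$ and $\psi_k$ to these equations. On $Y_u$ it is the normal vector field
$$\frac{\psi}{x_i-z_i}\,\partial_j+\sum_{k\neq i,j}\psi_k\,\partial_k,$$
and symmetrically on $Y_v$. Hence $N_f|_{Y_v}$ is a direct sum of line bundles of positive degree. Its global sections are the fields $\sum_{k\neq c(v)}s_{v,k}\,\partial_k$ where, writing $t=x_{c(v)}$,
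\begin{equation}\label{sections}
s_{v,k}=\alpha_{v,k}+\beta_{v,k}\,t+\sum_e\frac{\tau_{v,e}}{t-t(e)} .
\end{equation}
Here the sum runs over the edges joining $v$ to vertices of colour $k$, and the coefficients are arbitrary constants.

By the normalization sequence, $H^1(N_f)$ is the cokernel of the map which assigns to a collection of such sections the numbers
\begin{equation}\label{equations}
\tau_{u,e}-\tau_{v,e},\qquad s_{u,k}(e)-s_{v,k}(e)\quad(k\neq c(u),c(v)),
\end{equation}
for all edges $e=uv$ of $\Omega$. We discard the expressions of the second kind for which $e$ is incident to a boundary vertex. There are $(r-2)a$ of them. We claim that all the remaining expressions can be given arbitrary values simultaneously.

We choose the functions $s_{v,k}$ in stages $k=1,\dots,r$. If $e=uv$ and $c(u)<c(v)$, the residue $\tau_{v,e}$ occurs at stage $c(u)$, and we treat it as free. The residue $\tau_{u,e}$ occurs at the later stage $c(v)$, and we use it to give $\tau_{u,e}-\tau_{v,e}$ its prescribed value. At stage $k$, for a vertex $v$ which is not a boundary vertex, the function (\ref{sections}) thus has $2+b_k(v)$ free coefficients. Its free part is an arbitrary polynomial of degree at most $1+b_k(v)$, divided by a fixed polynomial which does not vanish at the nodes given by edges of $\Omega_k$. So we can prescribe the values of $s_{v,k}$ at any $2+b_k(v)$ of these nodes.

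The expressions of the second kind with index $k$ correspond to edges of $\Omega_k$. Orient $\Omega_k$ by means of $(\ast)$, and go through its vertices in an order compatible with the orientation. At each vertex $v$, choose $s_{v,k}$ so that the retained expressions on the edges entering $v$ take their prescribed values. There are at most $2+b_k(v)$ of these, and none if $v$ is a boundary vertex. This proves the claim, so $h^1(N_f)\leq(r-2)a$.

\medskip
\noindent\emph{Step 2: the general point of $B$.} Since the marked points on each line are distinct, it is enough to show that the lines of two distinct nonadjacent vertices $(u,n')$ and $(v,n'')$ are disjoint. This is an open condition on the irreducible variety $B$, so for each pair we need only one point of $B$ where it holds.

Put $n=n''-n'$, so that $\partial n=v-u$. We want $\ell_u\cap\gamma^n\ell_v=\emptyset$. As $G$ has no loops or multiple edges, and the two vertices are distinct and nonadjacent, some edge occurring in $n$ has an endpoint $w\notin\{u,v\}$. Thus
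$$\gamma^n=\gamma'\prod_{e\ni w}y_{w,e}^{\,a_e},$$
where the integers $a_e=\pm n_e$ are not all zero, and $\gamma'$ does not depend on the data at $w$. Take for $\ell_w$ the line parameterized by $(t-\alpha_1,\dots,t-\alpha_r)$, with marked points at fixed distinct values $t=t_e$. The product becomes $(Q(\alpha_1),\dots,Q(\alpha_r))$, where
$$Q(\alpha)=\prod_{e\ni w}(t_e-\alpha)^{a_e}$$
is a nonconstant rational function. By varying the $\alpha_i$ we can therefore make $\gamma^n$ a general element of $\TT$, without changing $\ell_u$ or $\ell_v$.

It remains to find one line $\ell$ meeting $\TT$ which is disjoint from one, hence from the general, of its translates; we then take $\ell_u=\ell_v=\ell$. Let $\theta_0,\dots,\theta_r$ be distinct nonzero numbers, and let $\ell$ be spanned, in homogeneous coordinates, by $(1,\dots,1)$ and $(\theta_0,\dots,\theta_r)$. Its translate by $\operatorname{diag}(\theta_i^2)$ is spanned by $(\theta_i^2)$ and $(\theta_i^3)$. These four vectors are independent because $r\geq3$.
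\end{proof}

We now prove the two theorems of the introduction.

\begin{teo}
If $\rho\geq0$, the principal component of $\mathcal{H}_{d,g,r}$ contains a regular stick figure $X$ with $H^1(T|_X)=0$.
\end{teo}

\begin{proof}
We first construct a tree of $r$ lines which carries an admissible sequence with $m=r+1$. Let $n=\lfloor(r+1)/2\rfloor\geq2$. Let $L_1,\dots,L_n$ be lines whose sum in $V$ is direct, and choose nonzero vectors $c_i\in L_i$. Put $z=c_1+\dots+c_n$ and
$$E_i=\langle c_1+\dots+c_{i-1},\,c_i\rangle,\qquad 2\leq i\leq n.$$
The $E_i$ form a chain, and each $L_i$ meets this chain only at $[c_i]$. So the union of all these lines is a stick figure of degree $2n-1$ whose dual graph is a tree, and $[z]\in E_n$ is a smooth point of it. If $r$ is odd, let $Y$ be this tree and put $L_0=E_n$. If $r$ is even, the tree spans a hyperplane, and we let $Y$ be its union with a line $L_0$ through $[z]$ not contained in that hyperplane. In both cases $Y$ is nondegenerate of degree $r$ and genus $0$, and $H^1(T|_Y)=0$ by (\ref{tang}).

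According to whether $r$ is odd or even, consider the sequence of $r+2$ lines
$$(L_1,\dots,L_n,L_0,L_n,\dots,L_1)\qquad\text{or}\qquad(L_1,\dots,L_n,L_0,L_0,L_n,\dots,L_1).$$
If any term is removed, the terms on one of its two sides already span $V$. Moreover $L_1$ and $L_2$ are disjoint. Write each $c_i$ as the sum of the two vectors of a basis of $L_i$, and for $r$ even do the same for $z$ in $L_0$. Then $\sum c_i-z=0$ becomes a relation among $r+2$ vectors which span $V$, so $K^\circ\neq\emptyset$. Hence the sequence is admissible.

If $s=g-d+r\geq0$, attach $s$ successive $(r+1)$-chains along this sequence, and then $\rho$ secants meeting $L_1$ and $L_2$. The result has degree $r+sr+\rho=d$ and genus $s(r+1)+\rho=g$. If $s<0$, attach instead $g$ secants and $d-g-r$ tails. In both cases (\ref{tang}) and Lemma \ref{chain} give a stick figure $X$ with $H^1(T|_X)=0$. By (\ref{four}), $N_X^{\operatorname{Sing}X}$ is a quotient of $T|_X$, so $X$ is regular. Fact \ref{smooth}(a) concludes the proof.
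\end{proof}

\begin{teo}
Let $\varepsilon>0$. If $g$ is sufficiently large with respect to $r$ and $\varepsilon$, and $-(3-\varepsilon)g\leq\rho(d,g,r)<0$, then there is a connected nondegenerate regular stick figure $X\subset\PP^r$ of degree $d$ and genus $g$ with $h^0(T|_X)=r^2+2r$. It lies on a regular component of $\mathcal{H}_{d,g,r}$ with the expected number of moduli, whose general curve is linearly normal.
\end{teo}

\begin{proof}
The last sentence follows from the rest by Fact \ref{smooth}(b). We may assume $\varepsilon<3$. Call a stick figure a \emph{seed} if it has the properties of $X$ in Proposition \ref{rigid}. A seed is nondegenerate, and by Lemma \ref{chain} it remains a seed when $r$-chains and $(r+1)$-chains are attached. Indeed, these do not increase $h^0(T|_X)$, which is at least $r^2+2r$ by the Euler sequence.

The two kinds of chains add $(r-1,r)$ and $(r,r+1)$ to the degree and genus, and these vectors form a basis of $\ZZ^2$. The first lowers $\rho$ by one, and the second preserves it. It is therefore enough to find a seed whose genus $g'$ and Brill--Noether number $\rho'$ satisfy
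\begin{equation}\label{target}
\rho'\geq\rho,\qquad g'+r(\rho'-\rho)\leq g .
\end{equation}

Apply Proposition \ref{rigid} to a single line. After the tails have been attached we have a tree, on which $T$ has no $H^1$. By (\ref{chirho}) its Brill--Noether number is $t$, so the resulting seed has $\rho'=0$. For any fixed $R_0$, this gives (\ref{target}) when $-\rho\leq R_0$ and $g$ is large. It remains to treat the case in which $-\rho$ is large.

Fix $0<\eta<1$. Choose $\mu\geq2$ and $\kappa\geq3$ with $3/\mu\leq\eta$ and $(1-\eta)^\kappa\leq\eta$, and let $G$ be the graph of Lemma \ref{graph}. Identify $H_1(G,\ZZ)$ with $\ZZ^\beta$, and choose one vertex of $\widehat G$ above each vertex of $G$. Let $\Omega^{(N)}$ be the subgraph induced on the translates of these vertices by $\{1,\dots,N\}^\beta$. Let $Y_N$ be the stick figure given by Lemma \ref{periodic} for this subgraph, with $d_N$ lines and $\delta_N$ nodes.

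As $N\to\infty$, the number of boundary vertices is $o(N^\beta)$. Hence $d_N=d_GN^\beta$ and $\delta_N\sim\delta_GN^\beta$. By Lemma \ref{periodic}, (\ref{chi}) and (\ref{ratio}),
$$h^1(N_{Y_N})=o(\delta_N),\qquad\chi(N_{Y_N})=\left(\frac3\mu+o(1)\right)\delta_N .$$
Every connected component of $\Omega^{(N)}$ contains a boundary vertex, and every vertex of valence less than three is a boundary vertex. So $Y_N$ has $o(\delta_N)$ connected components, and $h^0(T_{Y_N})=o(\delta_N)$. By (\ref{four}) it follows that $h^0(T|_{Y_N})\leq(\eta+o(1))\delta_N$.

Put $\nu_N=\delta_N-d_N$. Since $d_G\leq\delta_G/2$, we have $\nu_N\geq\delta_N/3$ for large $N$, and $\nu_{N+1}/\nu_N\to1$. In what follows $N$ is large with respect to $\eta$, and the constants implied by $O(\cdot)$ depend only on $r$.

By Proposition \ref{tails}, we can make $Y_N$ regular by attaching $O(\eta\nu_N)$ tails. Next we make it connected by attaching $o(\nu_N)$ secants. The result is regular, and $T$ has $O(\eta\nu_N)$ independent sections over it. Proposition \ref{rigid} now gives a seed $X_N$, which differs from $Y_N$ by $O(\eta\nu_N)$ lines and nodes. Its genus is $g_N=\nu_N+O(\eta\nu_N)$, and $\chi(N_{X_N})=O(\eta\nu_N)$ by (\ref{chi}). Let $\rho_N$ be its Brill--Noether number. By (\ref{chirho}) there is a constant $C>0$, depending only on $r$, such that for all large $N$
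$$g_N\leq(1+C\eta)\nu_N,\qquad|\rho_N+3\nu_N|\leq C\eta\,\nu_N .$$

We take $\eta$ so small that $\bigl(1+(3r+1)C\eta\bigr)(1-\varepsilon/3)\leq1$. Since $\nu_N\to\infty$ and $\nu_{N+1}/\nu_N\to1$, whenever $-\rho$ is large enough there is a large $N$ with
$$(3+C\eta)\nu_N\leq-\rho\leq(3+2C\eta)\nu_N .$$
Then $0\leq\rho_N-\rho\leq3C\eta\,\nu_N$ and $\nu_N\leq-\rho/3\leq(1-\varepsilon/3)g$. Therefore
$$g_N+r(\rho_N-\rho)\leq\bigl(1+(3r+1)C\eta\bigr)\nu_N\leq g,$$
and the seed $X_N$ satisfies (\ref{target}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} E. Ballico, \emph{Curves and stick figures not contained in a hypersurface of a given degree}, Turkish J. Math. 47 (2023), 650--663.

\bibitem{BE} D. Bayer and D. Eisenbud, \emph{Graph curves}, Adv. Math. 86 (1991), 1--40.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Irreducibility and monodromy of some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 65--87.

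\bibitem{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem{Ha} R. Hartshorne, \emph{Families of curves in $\PP^3$ and Zeuthen's problem}, Mem. Amer. Math. Soc. 130 (1997), no. 617.

\bibitem{HH} R. Hartshorne and A. Hirschowitz, \emph{Smoothing algebraic space curves}, in Algebraic Geometry, Sitges 1983, Lecture Notes in Math. 1124, Springer, 1985, 98--131.

\bibitem{Ka} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline{M}_{0,n}$}, J. Algebraic Geom. 2 (1993), 239--262.

\bibitem{La} E. Larson, \emph{Constructing reducible Brill--Noether curves}, Doc. Math. 27 (2022), 1953--1983.

\bibitem{Lo} A. F. Lopez, \emph{On the existence of components of the Hilbert scheme with the expected number of moduli}, Math. Ann. 289 (1991), 517--528; II, Comm. Algebra 27 (1999), 3485--3493.

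\bibitem{Pa} G. Pareschi, \emph{Components of the Hilbert scheme of smooth space curves with the expected number of moduli}, Manuscripta Math. 63 (1989), 1--16.

\bibitem{Pf} N. Pflueger, \emph{Linear series with $\rho<0$ via thrifty lego building}, J. Reine Angew. Math. 797 (2023), 193--228.

\bibitem{Se} E. Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. 75 (1984), 25--57.

\bibitem{Sev} F. Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Teubner, Leipzig, 1921.

\bibitem{Su} T. Sunada, \emph{Topological Crystallography}, Springer, Tokyo, 2013.

\end{thebibliography}
\end{document}
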